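\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\re{{\mathbb R}}
\def\M{{\widetilde M}}
\def\ga{\gamma}
\def\Lf{{\mathcal L}}
\def\Rt{{\mathcal R}}
\def\one{{\mathbf 1}}

\begin{document}
\title[Minimal magnetic flows]{Minimal magnetic flows on surfaces are horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the magnetic flow of a Riemannian metric and a 2-form on a closed
oriented surface. We prove that if it has neither conjugate points nor closed
orbits, then it is a horocycle flow.

It follows that horocycle flows are the only minimal magnetic flows on
surfaces. In particular, no other magnetic flow is uniquely ergodic or
topologically orbit equivalent to a horocycle flow.

Along the way we show that, on a surface, every energy level below Ma\~n\'e's
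critical value has conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

The horocycle flow of a closed hyperbolic surface has no closed orbits. All of
its orbits are dense \cite{He}, it has only one invariant probability measure
\cite{Fu}, and it determines the surface up to isometry \cite{Ra}.

It is also a magnetic flow. Let $(M,g)$ be a closed connected oriented surface
with Gaussian curvature $K$ and area form $\Omega_g$, and let
$\Omega=f\,\Omega_g$ be a 2-form. All data are smooth. The {\it magnetic
geodesics} of $(g,\Omega)$ are the unit speed curves with geodesic curvature
$f$. Their tangent vectors are the orbits of the {\it magnetic flow} $\phi$ on
the unit tangent bundle $SM$, which is the energy level $1/2$. This flow
preserves the Liouville probability measure $\mu$. We say that $\phi$ is a
{\it horocycle flow} if $K$ and $f$ are constant and $K=-f^2<0$.

Which dynamical properties single out this example? G.P. Paternain \cite{P}
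proved that $\phi$ is a horocycle flow if it has no conjugate points and the
action of $\mu$ vanishes. He deduced that $\phi$ is a horocycle flow if it is
$C^1$-conjugate to one, and also if it is both uniquely ergodic and Ma\~n\'e
critical. Our first result replaces the condition on the action by a purely
topological one.

\medskip

\noindent{\bf Proposition.} {\it A magnetic flow on a closed oriented surface
which has no conjugate points and no closed orbits is a horocycle flow.}

\medskip

Recall that a flow is {\it minimal} if all its orbits are dense. The
Proposition leads to our main theorem.

\medskip

\noindent{\bf Theorem A.} {\it Let $\phi$ be the magnetic flow of a pair
$(g,\Omega)$ on a closed oriented surface of any genus. The following are
equivalent:
\begin{enumerate}
\item $\phi$ is minimal;
\item $\phi$ is uniquely ergodic;
\item $\phi$ has no conjugate points and no closed orbits;
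\item $\phi$ is a horocycle flow.
\end{enumerate}}

\medskip

Thus criticality can be dropped from \cite[Theorem B]{P}, and unique ergodicity
can be weakened to minimality. The second step is the substantial one. In the
uniquely ergodic case one could also combine \cite{P} with the index estimates
of Assenza \cite{As} and with Taubes' theorem \cite{Tau} that a uniquely ergodic
exact flow has zero helicity. That route needs $\mu$ to be the only invariant
measure, which minimality does not provide. For comparison, Fish and Hofer
\cite{FH} proved that a Hamiltonian flow on a compact regular energy level in
$\re^4$ is never minimal. Among magnetic flows on surfaces minimal examples do
exist, and Theorem A lists them all.

Since minimality is a topological property, the differentiability of the
conjugacy in \cite[Theorem A]{P} is no longer needed.

\medskip

\noindent{\bf Theorem B.} {\it Suppose that a homeomorphism maps the orbits of
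$\phi$ onto the orbits of the horocycle flow of a closed hyperbolic surface with
metric $\bar g$. Then there is a constant $a>0$ such that $K=-a$ and
$\Omega=\pm\sqrt a\,\Omega_g$. If the homeomorphism also preserves time, then
$ag$ and $\bar g$ are isometric.}

\medskip

The proof of the Proposition rests on a Cartan--Hadamard type theorem. Suppose
that the lift of $\Omega$ to the universal covering $\M$ has a primitive
$\theta$, and put $L(x,v)=\frac12|v|^2-\theta_x(v)$. The {\it Ma\~n\'e critical
value} $c(g,\Omega)$ is the infimum of those $k$ for which the integral of $L+k$
along every closed curve in $\M$ is nonnegative. If there is no primitive, we
set $c(g,\Omega)=\infty$.

\medskip

\noindent{\bf Theorem C.} {\it Suppose that $\phi$ has no conjugate points. Then
$c(g,\Omega)\leq 1/2$. For any $p,q\in\M$ there is at most one magnetic geodesic
segment from $p$ to $q$, and it minimizes the action of $L+1/2$ among all curves
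from $p$ to $q$.}

\medskip

After rescaling $\Omega$, this says that {\it every} energy level below
$c(g,\Omega)$ has conjugate points. For exact systems in any dimension,
Contreras \cite{Co} proved this for almost every level. The uniqueness statement
was known under the assumption that the energy is strictly above the critical
value \cite{CIPP}. The same assumption is made in the recent study \cite{GR} of
magnetic surfaces without conjugate points.

One would like to know whether the absence of closed orbits alone forces $\phi$
to be a horocycle flow. We do not settle this. It is open whether every
subcritical level carries a closed orbit; see \cite{ABM} for the present state
of that problem. Remark \ref{last} records what our results say about a possible
counterexample.

The Proposition is proved by studying how fast magnetic geodesics escape in
$\M$. If almost all of them have zero rate of escape, a formula of Crofton type
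shows that the action of $\mu$ vanishes, and \cite{P} applies. Otherwise we
assemble escaping magnetic geodesics into a periodic convex barrier and find a
closed orbit behind it. We use three familiar tools: integral geometry
\cite{Sa}, the asymptotic directions of typical orbits \cite{Le}, and Taimanov's
idea of minimizing the action over domains rather than curves \cite{Tai,CMP}.

\section{Geometric preliminaries}

We denote rotation by $\pi/2$ by $i$, length by $\ell$ and area by $|\cdot|$.
Reversing the orientation of $M$ changes the sign of $f$ and exchanges left and
right, but does not change $\phi$.

\subsection{Conjugate points and the Liouville action}
The normal component $y$ of a variation of $\ga$ through magnetic geodesics
satisfies
\begin{equation}
\ddot y+{\mathbb K}\,y=0,\qquad
{\mathbb K}=K(\ga)-\langle\nabla f(\ga),i\dot\ga\rangle+f^2(\ga).
\label{jacobi}
\end{equation}
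An orbit has {\it no conjugate points} if each nonzero solution of
(\ref{jacobi}) has at most one zero. These orbits form a closed invariant set.
We say that $\phi$ has no conjugate points if this set is $SM$.

If $\chi(M)<0$, write $\Omega=bK\,\Omega_g+d\varrho$, with $b$ a constant and
$\varrho$ a 1-form. The {\it action} of $\mu$ is
\[{\mathfrak a}(\mu)=-\int_{SM}\bigl(1+bf(x)-\varrho_x(v)\bigr)\,d\mu.\]
The following is proved in \cite[Section 3]{P} by E. Hopf's method of
integrating the Riccati equation associated with (\ref{jacobi}).

\begin{Lemma}\label{hopf}
If $\phi$ has no conjugate points, then $2\pi\chi(M)+\int_Mf^2\,\Omega_g\leq0$.
If in addition $\chi(M)<0$ and ${\mathfrak a}(\mu)=0$, then $\phi$ is a
horocycle flow.
\end{Lemma}

So without conjugate points $M$ is not a sphere, and on a torus $\Omega=0$. In
the latter case Theorem C is classical and there are closed geodesics. Hence
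{\it in Sections 3 and 4 we assume that $M$ has genus $\geq2$ and that $\phi$
has no conjugate points.} We fix an auxiliary hyperbolic metric on $M$, which
identifies $\M$ with the hyperbolic plane, and a point $o\in\M$. The group of
covering transformations is $\Gamma$. Metric notions refer to $g$ unless they
are called hyperbolic.

\subsection{Trajectories and segments}
A {\it trajectory} is a complete magnetic geodesic in $\M$, up to a shift of
time. A {\it segment} is the restriction of a trajectory to a compact interval,
which may be a single point. By compactness of $M$ there is $r>0$ with the
following property:
\begin{equation}\label{short}
\begin{minipage}{0.84\textwidth}
if $d(p,q)\leq r$, there is exactly one segment from $p$ to $q$ of length
$\leq 2r$, and its length is $\leq 2d(p,q)$.
\end{minipage}
\end{equation}
In the absence of conjugate points, the map sending a segment to its pair of
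endpoints is a local diffeomorphism at every segment of positive length.

\subsection{Minimizing domains}\label{reg}
We write $P(E)$ for the perimeter of a set $E$. We use the standard compactness,
coarea and regularity theorems for sets of finite perimeter \cite{Ma}. In
dimension two, regularity takes the following form. Suppose that in an open set,
$E$ minimizes $P(E)-\int_E\Omega$ under all changes supported in sufficiently
small balls. Then, after modifying $E$ by a null set, $\partial E$ is a smooth
embedded curve there. Oriented with $E$ on its left, it is a union of magnetic
geodesics. For $P(E)+\int_E\Omega$ the same holds with $E$ on the right.

\section{Proof of Theorem C}

\begin{Lemma}\label{unique}
For any $p,q\in\M$ there is at most one segment from $p$ to $q$.
\end{Lemma}

\begin{proof}
Call two distinct segments a {\it pair} if they have the same initial point and
the same final point. Let $h$ be the hyperbolic distance to $o$, and let
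$B_s=\{h\leq s\}$. Suppose that pairs exist, and let $s$ be the infimum of the
radii for which $B_s$ contains one.

{\it Step 1: $B_s$ contains a pair.} Take a pair in each $B_{s+1/n}$. If the
lengths are bounded along a subsequence, we obtain two limit segments in $B_s$
with the same endpoints. They are distinct, because the endpoint map is locally
injective (at trivial segments this is (\ref{short})).

Otherwise $B_s$ contains a whole trajectory, and hence a recurrent one. If this
lies in $\partial B_s$, it is closed and forms a pair with a trivial segment. If
not, it passes through an interior point $p$ of $B_s$ and comes back arbitrarily
near $p$ at arbitrarily large times. Then (\ref{short}) supplies the second
segment of a pair. In particular $s>0$.

{\it Step 2: some pair bounds an embedded disk $D\subset B_s$ whose interior
angles lie in $(0,2\pi)$.} Suppose first that both segments of our pair are
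injective. Then they are nontrivial and have different initial vectors. Stop
both at the first point of the first segment, after the initial one, which lies
on the second. The shortened segments bound a disk. Their tangent vectors differ
at both vertices, so the angles are as required.

If one of the segments is not injective, it contains a simple loop, which forms
a pair with a trivial segment. We are done unless the interior angle of the loop
is $0$ or $2\pi$. In these two cases the first and last strands of the loop run
side by side near the vertex. A short segment issuing perpendicularly from the
first strand meets the last one. It lies in $B_s$: if the angle is $0$ it is
inside the loop, and if the angle is $2\pi$ the vertex is interior to $B_s$.
Together with the part of the loop between its endpoints, it forms a pair of
injective segments, and we are back in the first case.

{\it Step 3: pushing the pair inwards.} Move each vertex of $D$ along the
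bisector of its interior angle. Since the endpoint map is a local
diffeomorphism, the sides of $D$ extend to a smooth family of pairs. Along a
nontrivial side, let $y$ be the normal component of the variation, counted
positively towards $D$. It solves (\ref{jacobi}) and is positive at both ends.
It has at most one zero, and would change sign there, so $y>0$ throughout.

Consider a point of $\partial D\cap\partial B_s$. If it is not a vertex, then
$\partial D$ is tangent to $\partial B_s$ there, and $y>0$ means that the
variation strictly decreases $h$. If it is a vertex, the bisector points
strictly into $B_s$, and the same is true. Thus the nearby pairs of the family
lie in a ball of radius less than $s$, a contradiction.
\end{proof}

Lemma \ref{unique} and (\ref{short}) show that every trajectory $\ga$ satisfies
\begin{equation}\label{sep}
d(\ga(t),\ga(t'))\leq r\quad\Longrightarrow\quad
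|t-t'|\leq 2\,d(\ga(t),\ga(t')).
\end{equation}
Hence $\ga$ is properly embedded. It divides $\M$ into an open left side
$\Lf_\ga$ and an open right side $\Rt_\ga$.

Let $\vartheta$ be the angle in the fibres of $S\M$. The invariant volume
$\Omega_g\,d\vartheta$ factors as $dt\,d\nu$, where $\nu$ is a
$\Gamma$-invariant measure on the set of trajectories. Let $\sigma$ be a compact
piecewise smooth curve with arc length $s$. Almost every trajectory meets
$\sigma$ transversally. Counted with multiplicity, the trajectories crossing
$\sigma$ at the angle $\vartheta$ have density
$|\sin\vartheta|\,ds\,d\vartheta$. Counting crossings without and with signs
gives
\begin{equation}\label{count}
\int\#(\ga\cap\sigma)\,d\nu=4\ell(\sigma),\qquad
\int\bigl(\one_{\Rt_\ga}(x')-\one_{\Rt_\ga}(x)\bigr)\,d\nu=0
\end{equation}
for all $x,x'\in\M$. The second integrand has $L^1$ norm at most $4d(x,x')$.

\begin{Lemma}\label{crofton}
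Let $D\subset\M$ be a closed disk with piecewise smooth boundary, and let
$n_D(\ga)$ be the number of components of $D\cap\Rt_\ga$. For every $x\in\M$,
\[\ell(\partial D)-\int_D\Omega
=\int\bigl(n_D(\ga)-\one_{\Rt_\ga}(x)\bigr)\,d\nu(\ga).\]
\end{Lemma}

\begin{proof}
Let $m$ be the signed measure on $D$ given by $K\,\Omega_g$ together with the
geodesic curvature and the exterior angles of $\partial D$. Its total mass is
$2\pi$. For almost every $\ga$, the set $D\cap\Rt_\ga$ consists of $n_D(\ga)$
disks, whose boundaries run backwards along $\ga$. A crossing of $\partial D$ at
the angle $\vartheta\in(-\pi,\pi)$ contributes an exterior angle
$\pi-|\vartheta|$. So the Gauss--Bonnet theorem gives
\[2\pi n_D(\ga)=m(\Rt_\ga)-\int_{\ga\cap D}f\,dt
+\sum_{\ga\cap\partial D}(\pi-|\vartheta|).\]
Subtract $2\pi\one_{\Rt_\ga}(x)$ and integrate with respect to $\nu$. By
(\ref{count}) and Fubini's theorem, $m(\Rt_\ga)-2\pi\one_{\Rt_\ga}(x)$ has
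integral zero. The integral of $\int_{\ga\cap D}f\,dt$ is $2\pi\int_D\Omega$.
The last term contributes
\[\ell(\partial D)\int_{-\pi}^{\pi}(\pi-|\vartheta|)\,|\sin\vartheta|\,d\vartheta
=2\pi\,\ell(\partial D).\qedhere\]
\end{proof}

For a curve $\sigma$ in $\M$ put $A(\sigma)=\ell(\sigma)-\int_\sigma\theta$, and
let $\bar\sigma$ be the reversed curve.

\begin{Lemma}\label{minimize}
(a) Every closed curve $\sigma$ has $A(\sigma)\geq0$.

(b) If $\ga_*$ is a segment and $\sigma$ is a curve with the same initial and
final points, then $A(\ga_*)\leq A(\sigma)$.
\end{Lemma}

\begin{proof}
(a) Approximating by polygons and splitting them into simple loops, we may
assume that $\sigma$ bounds a disk $D$. Orient $M$ so that $D$ is on the left of
$\sigma$. Now apply Lemma \ref{crofton} with $x\in D$. The integrand is
nonnegative.

(b) Let $\ga_0$ be the trajectory containing $\ga_*$. Suppose first that
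$\sigma$ is a simple piecewise smooth arc which meets $\ga_0$ only at its
endpoints $p$ and $q$. Then $\ga_*$ and $\sigma$ bound a disk $D$, and we orient
$M$ so that $D$ is on the left of $\ga_0$.

We claim that for almost every $\ga$, each component of $D\cap\Rt_\ga$ meets
$\sigma$. A component which does not is a polygon whose boundary runs
alternately forwards along $\ga_0$ and backwards along $\ga$. If it runs
backwards along $\ga$ from $z$ to $z'$, then $\ga$ contains a segment from $z'$
to $z$. By Lemma \ref{unique}, $z$ must then precede $z'$ on $\ga_0$. So the
time parameter of $\ga_0$ increases from each vertex of the polygon to the next,
which is absurd.

Therefore $n_D(\ga)$ is at most the number of components of
$\sigma\cap\Rt_\ga$, that is,
\[n_D(\ga)\leq\tfrac12\bigl(\#(\ga\cap\sigma)+\one_{\Rt_\ga}(p)
+\one_{\Rt_\ga}(q)\bigr).\]
Average the formulas of Lemma \ref{crofton} for $x=p$ and $x=q$, and use
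(\ref{count}). We get
\[A(\ga_*)+A(\bar\sigma)\leq2\ell(\sigma)=A(\sigma)+A(\bar\sigma),\]
as required.

In general, by approximation and (a), we may assume that $\sigma$ is a simple
piecewise smooth arc meeting $\ga_0$ in finitely many points. These cut $\sigma$
into arcs $\sigma_j$. Let $\ga_j$ be the segment of $\ga_0$ between the
endpoints of $\sigma_j$. Put $\epsilon_j=1$ if $\ga_j$ and $\sigma_j$ start at
the same point, and $\epsilon_j=-1$ otherwise. Then
$A(\ga_*)=\sum\epsilon_jA(\ga_j)$. Finally $\epsilon_jA(\ga_j)\leq A(\sigma_j)$,
by the case just treated if $\epsilon_j=1$ and by (a) if $\epsilon_j=-1$.
\end{proof}

Since $\frac12|v|^2+\frac12\geq|v|$, the action of $L+1/2$ along a curve is at
least $A$, with equality at unit speed. Theorem C now follows from Lemmas
\ref{unique} and \ref{minimize}. We will also need the following consequence.

\begin{Lemma}\label{action}
There is $C>0$ such that for every segment $\ga:[0,T]\to\M$,
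\[\left|\int_0^T\bigl(1+bf(\ga)-\varrho(\dot\ga)\bigr)\,dt\right|
\leq C\bigl(1+d(\ga(0),\ga(T))\bigr).\]
\end{Lemma}

\begin{proof}
Normalizing the gradient of a hyperbolic Busemann function, we obtain a unit
vector field $e$ on $\M$ with bounded covariant derivative. The 1-form
$\omega=\langle\nabla e,ie\rangle$ is bounded and $d\omega=-K\,\Omega_g$. So we
may take the bounded primitive $\theta=\varrho-b\,\omega$. For a regular curve
$\sigma$, let $\Delta(\sigma)$ be the net change of the angle from $e$ to
$\dot\sigma$. Then $\int_0^T f(\ga)\,dt=\Delta(\ga)+\int_\ga\omega$, and the
integral in the statement equals $A(\ga)+b\,\Delta(\ga)$.

Perturb a shortest geodesic from $\ga(0)$ to $\ga(T)$ to a smooth simple arc
$\sigma$ which meets the trajectory of $\ga$ in finitely many points. We can
arrange that its geodesic curvature is at most $1$ in absolute value and that
$\ell(\sigma)\leq1+d(\ga(0),\ga(T))$. Lemma \ref{minimize} gives
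$-A(\bar\sigma)\leq A(\ga)\leq A(\sigma)$, so $|A(\ga)|\leq C\ell(\sigma)$.

With the notation of the previous proof,
$\Delta(\ga)=\sum\epsilon_j\Delta(\ga_j)$. If $\ell(\sigma_j)\leq r$, then
$\ell(\ga_j)\leq2\ell(\sigma_j)$ by (\ref{sep}). If $\ell(\sigma_j)>r$, the
theorem of turning tangents for the Jordan curve $\ga_j\cup\sigma_j$ gives
$|\Delta(\ga_j)|\leq|\Delta(\sigma_j)|+4\pi$. In both cases
$|\Delta(\ga_j)|\leq C\ell(\sigma_j)$, and the lemma follows by summation.
\end{proof}

\section{Closed orbits and the rate of escape}

Given $v\in SM$, let $\ga_v$ be a lift of its magnetic geodesic, and let $d_0$
be the hyperbolic distance. By the subadditive ergodic theorem, the {\it rate of
escape}
\[\lambda(v)=\lim_{t\to\infty}\frac1t\,d_0(\ga_v(0),\ga_v(t))\]
exists $\mu$-almost everywhere. Let $S$ be the invariant set $\{\lambda>0\}$.

\begin{Theorem}\label{closed}
If $\mu(S)>0$, then $\phi$ has a closed orbit.
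\end{Theorem}

We argue by contradiction, and assume until the end of the proof that $\mu(S)>0$
and that there are no closed orbits. An exact magnetic flow on a closed surface
has a closed orbit in every energy level \cite{CMP}. So $\Omega$ is not exact,
and we orient $M$ so that $\int_M\Omega>0$.

Almost every trajectory $\ga$ coming from $S$ converges, as $t\to\pm\infty$, to
two distinct points $\ga^\pm$ of the circle at infinity. To see this, lift
$\Gamma$ to $SL(2,\re)$, and attach to the point $a\cdot o\in\M$ the norm
$|a^{-1}u|$ on $\re^2$. This defines a linear cocycle over $\phi$ with exponents
$\pm\lambda/2$. On $S$, Oseledets' theorem gives two distinct lines, whose
vectors have norms tending to zero along $\ga$ as $t\to+\infty$ and
$t\to-\infty$ respectively. The points of $\M$ at which a given vector has norm
at most $\varepsilon$ form a horoball, so these two lines are the required limit
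points.

Let $\hat\ga$ be the oriented hyperbolic geodesic from $\ga^-$ to $\ga^+$. By
Lusin's theorem and Poincar\'e recurrence, for almost every such $\ga$ there are
$\psi_n\in\Gamma$ with
\begin{equation}\label{rec}
\psi_n^{-1}\hat\ga\to\hat\ga\qquad\mbox{and}\qquad\psi_no\to\ga^+.
\end{equation}
We call the trajectories from $S$ with these properties {\it typical}. We write
$\ga\rightsquigarrow\ga'$ if $\hat\ga'$ crosses $\hat\ga$ from right to left,
that is, if one can turn left from $\hat\ga$ onto $\hat\ga'$.

\begin{Lemma}\label{atoms}
For $(\nu\times\nu)$-almost every pair of typical trajectories, the four
endpoints are distinct.
\end{Lemma}

\begin{proof}
It is enough to show that for each $\xi$, the typical trajectories with
$\ga^+=\xi$ form a null set; the argument for $\ga^-$ is the same. Suppose they
do not, and let $\Gamma_\xi$ be the stabilizer of $\xi$. Modulo $\Gamma_\xi$,
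their tangent vectors inject into $SM$, and so form an invariant set of finite
positive measure. Hence one such trajectory $\ga$ is recurrent modulo
$\Gamma_\xi$ in both time directions.

As $\ga$ is proper, $\Gamma_\xi$ is nontrivial. It is therefore generated by a
hyperbolic element $\varphi$, and $\ga^\pm$ are the fixed points of $\varphi$.
There are $t_n\to\infty$ and integers $k_n\neq0$ with
$\varphi^{k_n}\dot\ga(t_n)\to\dot\ga(0)$.

If $\ga$ crossed $\varphi\ga$, this crossing would reappear at times $t_n+O(1)$
on both curves, contrary to Lemma \ref{unique}. So these two curves do not
cross. As they have the same endpoints, the sets $\Rt_{\varphi^k\ga}$ are
monotone in $k$. Hence one of $\varphi^{\pm1}\ga$ lies between $\ga$ and
$\varphi^{k_n}\ga$ for infinitely many $n$. Letting $n\to\infty$ and using
(\ref{sep}), we find that it coincides with $\ga$, as an oriented curve, near
$\ga(0)$. Thus $\varphi\ga=\ga$, which gives a closed orbit.
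\end{proof}

For a pair of trajectories crossing at $x$, let $\vartheta$ and $\vartheta'$ be
their directions there. Counted with multiplicity, such pairs have
$(\nu\times\nu)$-density
\begin{equation}\label{pairs}
|\sin(\vartheta'-\vartheta)|\;\Omega_g(x)\,d\vartheta\,d\vartheta'.
\end{equation}

\begin{Lemma}\label{linked}
The pairs of typical trajectories with $\ga\rightsquigarrow\ga'$ have positive
measure.
\end{Lemma}

\begin{proof}
By Egorov's theorem there is a compact set $G\subset S\M$ of positive measure,
consisting of typical vectors, on which $\ga_v(t)\to\ga_v^\pm$ uniformly. Choose
$v_0\in G$ all of whose neighbourhoods meet $G$ in positive measure. We claim
that if $v\neq v'$ are vectors of $G$ near $v_0$ with the same base point, then
$\ga_v$ and $\ga_{v'}$ meet only there.

By Lemma \ref{unique}, any other intersection $\ga_v(t)=\ga_{v'}(t')$ has
$tt'<0$. Suppose this happens for sequences $v,v'\to v_0$. Since
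$\ga_{v_0}^+\neq\ga_{v_0}^-$, uniform convergence keeps $t$ and $t'$ bounded.
Since $\ga_{v_0}$ is injective, $t,t'\to0$. This is impossible, because $tt'<0$
and $v,v'$ are close. The claim follows.

By (\ref{pairs}), a set of pairs of positive measure crosses exactly once. By
Lemma \ref{atoms}, almost all these pairs have four distinct endpoints, which
must then be linked.
\end{proof}

\begin{Lemma}\label{cycle}
There are $k\geq1$, $\varphi\in\Gamma$ and typical trajectories with
\[\ga_0\rightsquigarrow\ga_1\rightsquigarrow\cdots\rightsquigarrow\ga_k
=\varphi\ga_0.\]
\end{Lemma}

\begin{proof}
For a measurable invariant set $W\subset SM$, put
$J_W(x)=\int_{W\cap S_xM}v\,d\vartheta$. This bounded vector field is weakly
divergence free, so the 1-form $\langle iJ_W,\cdot\,\rangle$ is weakly closed.
Set
\[I(W,W')=\int_M\langle iJ_W,J_{W'}\rangle\,\Omega_g.\]

Let $Z=SM\setminus S$. The integral of a smooth closed 1-form $\zeta$ along a
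segment is bounded by a constant times the distance between its endpoints. So
Birkhoff's theorem gives $\int_M\zeta(J_Z)\,\Omega_g=0$. By Hodge theory this
extends to weakly closed $L^2$ forms. Since $J_S=-J_Z$, we obtain $I(W,S)=0$.
Also $I(W,W)=0$. Therefore
\begin{equation}\label{balance}
I(W,S\setminus W)=0\qquad\mbox{for every invariant }W\subset S.
\end{equation}

The left hand side of (\ref{balance}) is the integral over $M$ of the sign of a
crossing against (\ref{pairs}), where $\ga$ comes from $W$ and $\ga'$ from
$S\setminus W$. Almost every such pair is transversal and has distinct
endpoints, so it has finitely many crossings. Their signs add up to $1$ if
$\ga\rightsquigarrow\ga'$, to $-1$ if $\ga'\rightsquigarrow\ga$, and to $0$
otherwise. By $\Gamma$-invariance, the integral is unchanged if each sign is
replaced by the average of the signs of the same pair. We conclude that if no
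typical pair has $\ga\rightsquigarrow\ga'$, then almost no pair has
$\ga'\rightsquigarrow\ga$.

By Lemma \ref{linked} there are open sets $U,U'$ of oriented hyperbolic
geodesics, each containing $\hat\ga$ for a set of typical $\ga$ of positive
measure, such that $\ga\rightsquigarrow\ga'$ whenever $\hat\ga\in U$ and
$\hat\ga'\in U'$. Let $W$ consist of the last terms of all finite chains
$\ga_0\rightsquigarrow\cdots\rightsquigarrow\ga_j$, $j\geq0$, of typical
trajectories with $\hat\ga_0\in\Gamma U'$. Membership in $W$ is a
$\Gamma$-invariant open condition on $\hat\ga$, so $W$ defines a measurable
invariant subset of $S$.

No left turn leads out of $W$. By the above, almost no left turn leads into $W$
from its complement. Hence almost every typical $\ga$ with $\hat\ga\in U$
belongs to $W$. Take a chain ending at such a $\ga$, and append the translate of
its first term whose geodesic lies in $U'$.
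\end{proof}

The cycle can be stretched into a barrier.

\begin{Lemma}\label{barrier}
There are $\varphi\in\Gamma\setminus\{1\}$, $k\geq1$ and a locally finite family
of trajectories $\ga_j$, $j\in{\mathbb Z}$, with $\ga_{j+k}=\varphi\ga_j$ and
with the following property. Let $\tau$ be the signed hyperbolic distance to the
axis of $\varphi$, positive on its left. Then for some $\tau_0>0$,
\[\{\tau\geq\tau_0\}\subset\bigcap_j\overline{\Lf_{\ga_j}}
\subset\{\tau\geq-\tau_0\}.\]
\end{Lemma}

\begin{proof}
Start with the chain of Lemma \ref{cycle}. For $j=0,\dots,k-1$ in turn, replace
$\ga_{j+1},\dots,\ga_k$ by their images under $\psi_n$, where $\psi_n$ is given
by (\ref{rec}) for $\ga_j$ and $n$ is large. This moves the crossing
$\hat\ga_j\cap\hat\ga_{j+1}$ as far forward along $\hat\ga_j$ as we wish. The
angle of this crossing, and its position on $\hat\ga_{j+1}$, change arbitrarily
little. We still have $\ga_k=\varphi\ga_0$, for a new $\varphi$, and we extend
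the chain periodically.

Turning from each $\hat\ga_j$ onto $\hat\ga_{j+1}$, we obtain a
$\varphi$-invariant broken hyperbolic geodesic. Its sides are as long as we
wish, while its angles stay bounded away from $0$ and $\pi$. It is therefore an
embedded quasi-geodesic. In particular $\varphi\neq1$, and the broken geodesic
has the same endpoints as the axis of $\varphi$. It always turns left, so the
region on its left is convex and is supported by every $\hat\ga_j$.

Let $I_j$ and $J$ be the open arcs at infinity on the right of $\hat\ga_j$ and
of the axis. Convexity gives $I_j\subset J$, and the crossings give
$\overline{I_j}\subset I_{j-1}\cup I_j\cup I_{j+1}$. Hence $\overline{I_j}$ is a
compact subset of $J$. The union of the $I_j$ is a $\varphi$-invariant subarc of
$J$, so it equals $J$.

The set $\Rt_{\ga_j}$ accumulates at infinity exactly on $\overline{I_j}$, and
it contains all points of $\M$ near any given point of $I_j$. The first fact
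shows that the family is locally finite and that $\tau$ is bounded above on
$\bigcup\Rt_{\ga_j}$. As $J/\langle\varphi\rangle$ is compact, the second shows
that this union contains all points where $-\tau$ is large.
\end{proof}

Let $Y$ be the cylinder $\M/\langle\varphi\rangle$. The next lemma prevents a
minimizing curve from escaping to the left end of $Y$.

\begin{Lemma}\label{coercive}
There is $\eta>0$ such that $P(H)+\int_H\Omega\geq\eta|H|$ for every bounded set
$H\subset Y$ of finite perimeter.
\end{Lemma}

\begin{proof}
Consider $B(N)=P(N)+\int_N\Omega$ for $N\subset M$. This functional attains its
minimum. By Subsection \ref{reg}, a minimizer with nonempty boundary would give
a closed orbit. As $B(M)>0=B(\emptyset)$, the empty set is the only minimizer.
The isoperimetric inequality gives $B(N)\geq|N|$ when $|N|$ is at most some
$a_0>0$. On the sets with $|N|\geq a_0$, the functional attains a minimum, which
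is positive. Hence $B(N)\geq\eta|N|$ for all $N$ and some $\eta>0$.

Let $u(x)$ be the number of points of $H$ lying over $x\in M$. The total
variation of $u$ is at most $P(H)$. By the coarea formula,
\[P(H)+\int_H\Omega\geq\sum_{n\geq1}B(\{u\geq n\})\geq\eta|H|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $E_0\subset Y$ be the image of $\bigcap_j\overline{\Lf_{\ga_j}}$. It has
finite perimeter. For $T>\tau_0$, let $E$ minimize
\[F(E)=P(E)+\int_{E_0\setminus E}\Omega\]
among the sets with $\{\tau\geq T\}\subset E\subset E_0$, and put
$H=E_0\setminus E$. Since $F(E)\leq P(E_0)$ and $P(H)\leq P(E)+P(E_0)$, Lemma
\ref{coercive} gives $\eta|H|\leq2P(E_0)$. Thus $|H|$, and then also $P(E)$, is
bounded independently of $T$.

Next we check that the constraint $E\subset E_0$ has no effect locally. Work in
the lift of a small ball $V\subset\{\tau<T\}$, and suppose that $\ga_j$ meets
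it. Near $V$, embed $\ga_j$ in a foliation by magnetic geodesics. The 1-form
$\kappa$ dual to the unit tangent field of this foliation has $|\kappa|=1$ and
$d\kappa=\Omega$. Let $E'$ be a set such that $Q=E'\cap\Rt_{\ga_j}$ is
relatively compact in $V$. Stokes' theorem for $\kappa$ gives
\[\int_Q\Omega\leq\ell(\partial Q\setminus\ga_j)-\ell(\partial Q\cap\ga_j),\]
where $\partial Q$ is the reduced boundary. So removing $Q$ from $E'$ does not
increase $P(E')-\int_{E'}\Omega$.

Applying this to the finitely many $\ga_j$ that meet $V$, we see that any
modification of $E$ within $V$ can be cut back into $E_0$ at no cost. By
Subsection \ref{reg}, $\partial E\cap\{\tau<T\}$ is a smooth curve made of
magnetic geodesics.

Consider the circles $\{\tau=t\}$ with $\tau_0<t<T$. The set of $t$ for which
the circle meets $\partial E$ has measure at most a constant times $P(E)$. The
set of $t$ for which it lies in $H$ has measure at most a constant times $|H|$.
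So if $T$ is large, some circle $\{\tau=t\}$ lies in the interior of $E$. Then
$\partial E\cap\{\tau<t\}$ is compact. It is nonempty, because $E$ misses
$\{\tau<-\tau_0\}$. Its components are closed magnetic geodesics, a
contradiction.
\end{proof}

\subsection{Proof of the Proposition}
As noted after Lemma \ref{hopf}, $M$ has genus $\geq2$. There are no closed
orbits, so Theorem \ref{closed} gives $\lambda=0$ almost everywhere. By Lemma
\ref{action}, the Birkhoff averages of $1+bf(x)-\varrho_x(v)$ then vanish almost
everywhere. Hence ${\mathfrak a}(\mu)=0$, and Lemma \ref{hopf} shows that $\phi$
is a horocycle flow. \qed

\section{Proof of Theorems A and B}

Now $M$ has any genus and conjugate points are allowed. We use two known
existence results.
\begin{itemize}
\item[(i)] Every energy level $k>c(g,\Omega)$ contains a closed orbit (see
\cite{P,Me} and \cite[Theorem 1]{As}).
\item[(ii)] Almost every energy level $k\in(0,c(g,\Omega))$ contains a closed
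orbit whose Morse index for the free period action is at most one.
\end{itemize}
In (ii), existence is due to \cite{Co,Me,AB}, and the index bound is established
by Assenza in the proof of \cite[Theorem A]{As}. The use of an index bound to
control the period, as in the next lemma, goes back to Bahri and Taimanov
\cite{BT}.

\begin{Lemma}\label{one}
If $\phi$ has no closed orbits, then some orbit has no conjugate points.
\end{Lemma}

\begin{proof}
By (i), $c(g,\Omega)\geq1/2$. By (ii), there are closed orbits of index at most
one with energies $k_n\to1/2$. Parametrized by arc length, they are closed
magnetic geodesics $\ga_n$ for $f_n=f/\sqrt{2k_n}$. Their lengths $T_n$ are
bounded away from zero. In fact $T_n\to\infty$, since otherwise a subsequence
would converge to a closed orbit of $\phi$.

Consider the variation $x\dot\ga_n+y\,i\dot\ga_n$ together with a variation
$\delta$ of the period. The second variation formula (see \cite[Section 2]{As})
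reads
\[\int_0^{T_n}(\dot y^2-{\mathbb K}_ny^2)\,dt
+\int_0^{T_n}\Bigl(\dot x-f_ny-\frac{\delta}{T_n}\Bigr)^2dt,\]
where ${\mathbb K}_n$ is the coefficient in (\ref{jacobi}) for $f_n$. Given a
periodic $y$, we can choose $\delta$ and a periodic $x$, linearly in $y$, so
that the second integral vanishes. So the first integral has index at most one
on periodic functions.

If an open interval contains two zeros of a nonzero solution of (\ref{jacobi}),
it supports a function on which the first integral is negative. Hence one of the
two open halves of $\ga_n$ contains no conjugate points. Reparametrize so that
this half is centred at time $0$. A subsequence converges to a complete magnetic
geodesic for $f$. It has no conjugate points, since these persist under
perturbation.
\end{proof}

Let us prove Theorem A. Furstenberg's theorem \cite{Fu} gives
$(4)\Rightarrow(2)$. Every nonempty compact invariant set carries an invariant
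probability measure, and $\mu$ has full support, so $(2)\Rightarrow(1)$. A
minimal flow on $SM$ has no closed orbits. By Lemma \ref{one} its orbits without
conjugate points form a nonempty closed invariant set, which must be $SM$. This
proves $(1)\Rightarrow(3)$. Finally, $(3)\Rightarrow(4)$ is the Proposition.
\qed

\medskip

We turn to Theorem B. The horocycle flow of $\bar g$ is minimal, hence so is
$\phi$. By Theorem A, $K=-a$ and $f=\pm\sqrt a$ for a constant $a>0$. Orient $M$
so that $f>0$. Then $\phi$ is conjugate to a constant time change of the
horocycle flow of the hyperbolic metric $ag$, and the geodesic flow of $ag$
conjugates this time change to the horocycle flow itself. If the given
homeomorphism preserves time, we thus obtain a topological conjugacy between the
horocycle flows of $ag$ and $\bar g$. By unique ergodicity it preserves the
Liouville measures. Ratner's theorem \cite{Ra} says that measurably isomorphic
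horocycle flows come from conjugate lattices, so $ag$ and $\bar g$ are
isometric. \qed

\begin{Remark}\label{last}{\rm
Suppose that $\phi$ has no closed orbits and is not a horocycle flow. By Lemma
\ref{one} and the Proposition, its orbits without conjugate points form a
compact invariant set which is neither empty nor all of $SM$. We do not know
whether this can happen, even when $c(g,\Omega)=1/2$. Our argument does not
reach this case, because Lemma \ref{unique} needs all orbits to be free of
conjugate points.}
\end{Remark}

\end{document}
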